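\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\RR}{\mathrm R}
\newcommand{\uu}{\mathsf u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2}\ }

\title[An elementary upper bound for the first critical field]{The first critical field of the pinned three-dimensional Ginzburg--Landau model: An elementary proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

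\begin{document}

\begin{abstract}
We give a short, self-contained proof of Rom\'an's upper bound for the first critical field of the three-dimensional Ginzburg--Landau functional with pinning. The test configuration has a polygonal vortex, so its energy is computed from the Biot--Savart field of a straight segment. Vortexless minimizers are excluded by truncating their phase. The almost optimal curves of the weighted isoflux problem are only required to have bounded length: the assumptions on their smoothness, transversality and renormalized energy are removed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and a brief account of earlier work}
A type-II superconductor expels a weak magnetic field. Once the intensity of the field passes the first critical field $H_{c_1}$, it becomes cheaper to let the field in along vortex filaments. We study this threshold for an inhomogeneous sample, whose energy is
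\[
GL_\ep(\uu,A)=\frac12\int_\Omega|\nabla_A\uu|^2+\frac1{2\ep^2}(a_\ep-|\uu|^2)^2+\frac12\int_{\R^3}|\curl A-hH_0|^2,\qquad \nabla_A=\nabla-iA.
\]
The domain $\Omega\subset\R^3$ is bounded and simply connected, with connected $C^2$ boundary.\footnote{Connectedness of $\partial\Omega$ is implicit in \cite{DR,Rom25}, where the field $B$ below is unique and curves are closed along $\partial\Omega$.} The pinning term $a_\ep$ is measurable with values in $[b,1]$, for a fixed $b\in(0,1)$. The applied field has intensity $h\ge0$ and fixed profile $H_0=\curl A_{\ex}$, with $A_\ex\in H^1_{\rm loc}(\R^3,\R^3)$. One minimizes over $\uu\in H^1(\Omega,\mathbb C)$ and $A\in hA_\ex+H_{\curl}$, where $H_{\curl}$ consists of the $H^1_{\rm loc}$ fields with curl in $L^2(\R^3)$. As in \cite{Rom25}, a configuration is \emph{vortexless} if $|\uu|$ is bounded below by a positive constant, and \emph{has vortices} otherwise.

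For $a_\ep\equiv1$, the leading order of $H_{c_1}$ as $\ep\to0$ was found in \cite{ABM,BJOS} and refined in \cite{Rom19,RSS}. With pinning, D\'iaz-Vera and Rom\'an \cite{DR} identified the candidate value through a weighted isoflux problem and gave a lower bound. Rom\'an \cite[Theorem 1.2]{Rom25} then gave the matching upper bound, which is the subject of this paper.

His proof builds a vortex on a smooth curve. It uses tubular coordinates, the radial vortex profile, the corrected Biot--Savart field and renormalized energy of \cite{RSS}, and an interpolation estimate for the vorticity. These objects depend on the curve, which varies with $\ep$, so an extra hypothesis and a discussion of uniformity are needed. The proof also quotes from \cite{DR} an energy estimate for vortexless configurations and a uniform $L^4$ bound for the Meissner current. A mistake in the proof of the latter was reported in \cite{Rom26}; substitutes are given in \cite{Rom26,DRY} under further assumptions on the pinning. The proof below uses none of these ingredients.

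\subsection{Main results}
We write $L=|\log\ep|$ and mostly omit the index $\ep$. Let $\rho$ be the positive solution of
\begin{equation}\label{rho}
-\ep^2\Delta\rho=\rho(a_\ep-\rho^2)\ \text{ in }\Omega,\qquad \partial_\nu\rho=0\ \text{ on }\partial\Omega.
\end{equation}
The maximum principle gives $b\le\rho^2\le1$. As in \cite{Rom25}, we assume that, for fixed $\alpha\in(0,1)$ and $N,C_1>0$,
\begin{equation}\label{holder}
\|\rho\|_{C^{0,\alpha}(\Omega)}\le C_1L^N.
\end{equation}
The \emph{Meissner state} is $(\rho e^{ih\phi^0},hA^0)$, where $(\phi^0,A^0)\in H^1(\Omega)\times[A_\ex+H_{\curl}]$ attains
\begin{equation}\label{M}
M=\min_{\phi,A}\ \frac12\int_\Omega\rho^2|A-\nabla\phi|^2+\frac12\int_{\R^3}|\curl A-H_0|^2.
\end{equation}
Its current is $J=\rho^2(A^0-\nabla\phi^0)$. We let $B$ be the solution of $\curl B=J$, $\diver B=0$ in $\Omega$, $B\times\nu=0$ on $\partial\Omega$.

Let $\mathcal X$ be the class of simple oriented Lipschitz curves in $\overline\Omega$ that are closed or have both endpoints on $\partial\Omega$. For $\Gamma\in\mathcal X$ we denote by $|\Gamma|$ its length, by $\ip\Gamma B$ the circulation of $B$, and we put $|\rho^2\Gamma|=\int_\Gamma\rho^2\,ds$. The weighted isoflux problem and the associated field are
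\[
\RR(\Gamma)=\frac{\ip\Gamma B}{|\rho^2\Gamma|},\qquad \RR_\ep=\sup_{\mathcal X}\RR,\qquad H_{c_1}^\ep=\frac{L}{2\RR_\ep}.
\]
Our first statement is an energy bound that is uniform over curves of bounded length.

\begin{theorem}\label{thm1}
Assume \eqref{holder} and let $C_0>0$. There are $C,\ep_0>0$ such that, for $\ep<\ep_0$, $0\le h\le C_0L$, and every $\Gamma\in\mathcal X$ with $|\Gamma|\le C_0$,
\[
\inf GL_\ep\le GL_\ep(\rho e^{ih\phi^0},hA^0)+\pi|\rho^2\Gamma|L-2\pi h\ip\Gamma B+C\log L.
\]
\end{theorem}

The main result is the following.

\begin{theorem}\label{thm2}
Assume \eqref{holder} and $\liminf_{\ep\to0}\RR_\ep>0$. Assume also that, for some $C_0>0$ and all small $\ep$, there is $\Gamma_\ep\in\mathcal X$ with
\begin{equation}\label{opt}
|\Gamma_\ep|\le C_0,\qquad \RR(\Gamma_\ep)\ge\RR_\ep-C_0\frac{\log L}{L}.
\end{equation}
Then there are $K,\ep_0>0$ such that, for $\ep<\ep_0$ and
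\[
H_{c_1}^\ep+K\log L\le h\le\ep^{-1/2},
\]
every global minimizer $(\uu,A)$ of $GL_\ep$ has vortices. In fact, $\uu$ cannot be written as $|\uu|e^{i\theta}$ with $\theta\in H^1(\Omega,\R)$.
\end{theorem}

The last assertion implies the previous one, because on a simply connected domain every map in $H^1(\Omega,\mathbb S^1)$ has a phase in $H^1(\Omega,\R)$ \cite{BZ}.

Theorem \ref{thm2} contains \cite[Theorem 1.2]{Rom25}. There the curves must also be open, $C^2$, transversal to $\partial\Omega$, optimal up to $O(1/L)$, and of renormalized energy at most $C_0\log L$, and $h\le\ep^{-\eta}$ with $\eta<\frac12$. The auxiliary result \cite[Theorem 1.1]{Rom25}, on a fixed smooth curve, is not needed; it is recovered in Remark \ref{fixed}.

The main simplification is that the vortex need not lie on $\Gamma$. We shorten $\Gamma$ where this is profitable and put the vortex on a nearby polygon with randomly perturbed vertices. Each side then costs $\pi L$ per unit of weighted length, by a one-variable integral, and all the interactions between sides cost only $O(\log L)$.

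Several ideas are borrowed. The comparison of a one-vortex state with vortexless states is the scheme of \cite{Rom19,Rom25}. Biot--Savart phases are used in \cite{RSS,Rom25}, and polyhedral vortices in \cite{ABO}. The interaction term is a version of Neumann's formula for mutual inductance, and shortcuts are the usual route to chord-arc bounds for minimizing curves. Averaging over translations is in the spirit of \cite{HKL}. Truncation around a median comes from the Poincar\'e inequality of \cite{DCL}.

\subsection*{Plan of the paper}
Section \ref{s2} collects facts about the Meissner current, the closing of curves, and the field of a segment. Theorem \ref{thm1} is proved in Section \ref{s3} and Theorem \ref{thm2} in Section \ref{s4}.

\section{Some preliminaries}\label{s2}

Throughout, $\ep$ is small. The positive constants $c,C$ depend on the fixed data in the hypotheses, but never on $\ep$, $h$, $\Gamma$ or $K$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

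\subsection{Decoupling}
Testing \eqref{rho} with $\rho(|u|^2-1)$ gives the Lassoued--Mironescu identity \cite{LM}: $GL_\ep(\rho u,A)$ equals a constant plus
\[
G(u,A)=\frac12\int_\Omega\rho^2|\nabla_Au|^2+\frac{\rho^4}{2\ep^2}(1-|u|^2)^2+\frac12\int_{\R^3}|\curl A-hH_0|^2.
\]
We work with $G$, for which the Meissner state has energy $h^2M$. By a gauge transformation we may always take $A-hA_\ex$ divergence-free in $\dot H^1(\R^3)$, and then Sobolev's inequality gives
\begin{equation}\label{gauge}
\|A\|_6\le Ch+C\|\curl A-hH_0\|_{L^2(\R^3)}.
\end{equation}
We normalize $A^0$ in this way and take $\phi^0$ of mean zero. Comparison with $(0,A_\ex)$ in \eqref{M} yields $\|A^0\|_6+\|\phi^0\|_{H^1(\Omega)}\le C$.

Set $Z=\curl A^0-H_0$. The first variations of \eqref{M}, in the directions $\psi\in H^1(\Omega)$ and $A-hA^0\in H_{\curl}$, give
\begin{equation}\label{EL}
\int_\Omega J\cdot\nabla\psi=0,\qquad \int_\Omega J\cdot A+\int_{\R^3}Z\cdot(\curl A-hH_0)=2hM.
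\end{equation}

\subsection{Bounds on the current}
Let $\Lambda=2C_1L^{N+1}$ and extend the weight by
\[
w(x)=\sup_{y\in\Omega}\big(\rho^2(y)-\Lambda|x-y|^\alpha\big)_+,\qquad x\in\R^3.
\]
Then $0\le w\le1$ and $[w]_{C^{0,\alpha}}\le\Lambda$. Moreover $w=\rho^2$ on $\overline\Omega$, and $w(x)=0$ if $\dist(x,\Omega)\ge C/L$. We also introduce the field generated by $J$,
\[
V(y)=\frac1{4\pi}\int_\Omega J(x)\times\frac{y-x}{|y-x|^3}\,dx,\qquad y\in\R^3.
\]

\begin{lemma}\label{reg}
We have $\|J\|_4\le L^C$ and $\|V\|_{C^{0,\beta}(\R^3)}\le C$, for some $\beta\in(0,\frac12]$ independent of $\ep$.
\end{lemma}

A polylogarithmic bound of the first kind was announced in \cite{Rom26}; see \cite{DRY} for a related estimate under a stronger hypothesis on $\rho$.

\begin{proof}
The Helmholtz projection $\Pi$ onto the orthogonal complement of $\nabla H^1(\Omega)$ is bounded on $L^2(\Omega)$ and $L^4(\Omega)$ \cite{SS}, and $\Pi J=J$ by \eqref{EL}. Given a fixed $\kappa>0$, mollifying $w$ produces $\tilde w$ such that $m=\tilde w/\rho^2-1$ satisfies $|m|\le\kappa$ in $\Omega$, and $|\nabla\tilde w|\le L^C$. Applying $\Pi$ to $(1+m)J=\tilde w(A^0-\nabla\phi^0)$, we get
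\[
J+\Pi(mJ)=\Pi(\tilde wA^0+\phi^0\nabla\tilde w).
\]
For small $\kappa$, a Neumann series inverts the left side in both $L^2$ and $L^4$. This proves the first bound.

Next, $\phi^0$ solves the conormal problem for $\diver(\rho^2\nabla\phi^0)=\diver(\rho^2A^0)$. The De Giorgi--Nash estimate up to the boundary (\cite[Theorem 8.24]{GT} and reflection; see \cite{Nit}) gives $\|\phi^0\|_{C^{0,\beta}(\Omega)}\le C(\|\phi^0\|_2+\|A^0\|_6)\le C$, with $\beta\in(0,\frac12]$ depending only on $b$ and $\Omega$. For $x_0\in\Omega$ and $r\le1$, take $\psi=\zeta^2(\phi^0-\phi^0(x_0))$ in \eqref{EL}, with $\zeta$ a cutoff between $B(x_0,r)$ and $B(x_0,2r)$. This gives
\[
\int_{\Omega\cap B(x_0,r)}|J|^2\le C\int_{\Omega\cap B(x_0,2r)}|A^0|^2+r^{-2}|\phi^0-\phi^0(x_0)|^2\le Cr^{1+2\beta}.
\]
Hence the integral of $|J|$ over any ball of radius $r$ is at most $Cr^{2+\beta}$. Summing over dyadic annuli, we find $|V|\le C$ and, for $d=|y-y'|$,
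\[
|V(y)-V(y')|\le C\sum_{k\le0}(2^kd)^\beta+C\sum_{k>0}d\,(2^kd)^{\beta-1}\le Cd^\beta.\qedhere
\]
\end{proof}

Since $J\in L^4(\Omega)$, the field $B$ lies in $W^{1,4}(\Omega)$ \cite{AS}, and so is continuous on $\overline\Omega$.

\subsection{Closing a curve}
Let $\Gamma\in\mathcal X$ run from $p$ to $q$. If $p=q$, let $\sigma$ be the constant curve. Otherwise let $g:[0,\ell]\to\partial\Omega$ be a shortest path from $q$ to $p$, with unit speed, and lift it off the boundary:
\[
\sigma(t)=g(t)+c\min(t,\ell-t)\,\nu(g(t)).
\]
Intrinsic and Euclidean distances on $\partial\Omega$ are comparable. Thus $\ell\le C|p-q|$ and $g$ is uniformly bi-Lipschitz. For small $c$ so is $\sigma$, because the nearest-point projection onto $\partial\Omega$ maps $\sigma(t)$ to $g(t)$. Also $\dist(\sigma(t),\Omega)=c\min(t,\ell-t)$. Consequently
\begin{equation}\label{sigma}
|\sigma|\le C\min(1,|\Gamma|),\qquad\int_\sigma w\,ds\le C/L.
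\end{equation}

By \eqref{EL} and $B\times\nu=0$, we have $\curl V=J\mathbf 1_\Omega=\curl(B\mathbf 1_\Omega)$ in $\R^3$. So $V-B\mathbf 1_\Omega$ is the gradient of a Lipschitz function that is $C^1$ up to $\partial\Omega$ from either side. Integrating it along $\Gamma$ and along $\sigma$, we obtain
\begin{equation}\label{circ}
\ip\Gamma B=\oint_{\Gamma+\sigma}V.
\end{equation}
A constant field has no circulation around a loop. Lemma \ref{reg} therefore gives
\begin{equation}\label{small}
\Big|\oint_\gamma V\Big|\le C|\gamma|^{1+\beta}\quad\text{for every closed Lipschitz curve }\gamma.
\end{equation}

\subsection{The Biot--Savart field of a segment}
For a segment $S$ with unit direction $\tau$, let
\[
X_S(x)=\frac12\int_S\tau\times\frac{x-y}{|x-y|^3}\,ds(y),\qquad d=\dist(x,S).
\]
Then
\begin{equation}\label{seg}
|X_S|\le\min\Big(\frac1d,\frac{|S|}{2d^2}\Big),\qquad \int_{\R^3}|X_S||X_{S'}|\le C\int_S\int_{S'}\frac{ds(y)\,ds(z)}{|y-z|}.
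\end{equation}
Indeed, if the point of $S$ nearest to $x$ is interior, then $|X_S|\le\frac12\int_\R d\,(d^2+t^2)^{-3/2}dt=1/d$. If it is an endpoint, then $|X_S|\le\frac12\int_0^\infty(d^2+t^2)^{-1}dt\le1/d$. The bound $|S|/(2d^2)$ is immediate. The last inequality follows from $\int_{\R^3}|x-y|^{-2}|x-z|^{-2}dx=C|y-z|^{-1}$, which holds by scaling.

\section{Upper bound for the energy}\label{s3}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\lambda=2h/L\le2C_0$.

\step1{Taking shortcuts.}
Among Lipschitz curves in $\R^3$ with the same endpoints as $\Gamma$ and length at most $C_0$, let $\gamma_*$ minimize
\[
\int_{\gamma_*}\max(w,b)\,ds-\lambda\int_{\gamma_*}V.
\]
It exists by the Arzel\`a--Ascoli theorem and lower semicontinuity. Compare a subarc of length $\ell$ with its chord, of length $d$. Minimality and \eqref{small} give $b\ell\le d+C\ell^{1+\beta}$, so $d\ge b\ell/2$ whenever $\ell\le c$.

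The loop $\gamma=\gamma_*+\sigma$ thus consists of boundedly many uniformly bi-Lipschitz arcs. It follows that
\begin{equation}\label{density}
|\gamma|\le C,\quad\text{and the length of $\gamma$ in any ball of radius $r$ is at most $Cr$.}
\end{equation}
Since $\Gamma$ is a competitor for $\gamma_*$, \eqref{sigma} and \eqref{circ} give
\begin{equation}\label{better}
\int_\gamma w\,ds-\lambda\oint_\gamma V\le|\rho^2\Gamma|-\lambda\ip\Gamma B+C/L.
\end{equation}

\step2{A polygon in general position.}
Let $\delta=L^{-k}$ with $k=\max\big(\frac{N+2}\alpha,\frac1\beta\big)$, so that $\Lambda\delta^\alpha+\delta^\beta\le C/L$. Cut $\gamma$ into $n\ge3$ consecutive arcs $\gamma_i$ of length at most $\delta$, all but at most three having length exactly $\delta$. Then $n\le C/\delta$. Let $z_i$ be the final point of $\gamma_i$, with indices modulo $n$.

Choose $x_i$ independently and uniformly in $B(z_i,\delta^2)$. Let $P$ be the closed polygon with sides $S_i=[x_{i-1},x_i]$. We have $|S_i|\le|\gamma_i|+2\delta^2\le2\delta$, and both $S_i$ and $\gamma_i$ lie in $B(z_i,2\delta)$. Freezing $w$ and $V$ at $z_i$ on each piece gives
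\begin{equation}\label{riemann}
\sum_iw(z_i)|S_i|\le\int_\gamma w\,ds+\frac CL,\qquad\Big|\oint_PV-\oint_\gamma V\Big|\le\frac CL.
\end{equation}
We claim that the vertices can be chosen so that
\begin{equation}\label{inter}
I=\sum_{i\ne j}\int_{S_i}\int_{S_j}\frac{ds(y)\,ds(z)}{|y-z|}\le C\log L.
\end{equation}

If $S_j$ meets a ball of radius $r$, then $\gamma_j$ lies in the concentric ball of radius $r+4\delta$. By \eqref{density} there are at most $C(1+r/\delta)$ such indices, and each of these sides has length at most $2\min(r,\delta)$ in the ball. Hence $P$ also satisfies \eqref{density}. For $y\in S_i$, integration over the distance to $y$ then gives
\[
\sum_{j\ne i}\int_{S_j}\frac{ds(z)}{|y-z|}\le C\log\Big(2+\sum_{j\ne i}\frac1{\dist(y,S_j)}\Big).
\]
Take $y=(1-t)x_{i-1}+tx_i$ with $0<t<1$, and fix $j\ne i$. One vertex of $S_i$ is not a vertex of $S_j$. Conditionally on the other vertices, $y$ is uniform in a ball of radius at least $t(1-t)\delta^2$. The mean of $1/\dist(\cdot,S_j)$ over a ball of radius $r$ is at most $C/r$. By Jensen's inequality,
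\[
\mathbb E\,I\le Cn\delta\int_0^1\log\Big(2+\frac{Cn}{t(1-t)\delta^2}\Big)dt\le C\log\frac1\delta\le C\log L.
\]
We fix a polygon with distinct vertices satisfying \eqref{inter}.

\step3{The test configuration.}
Let $X=\sum_iX_{S_i}$. This field is smooth and curl-free off $P$. By Gauss's formula, its circulation along a loop that avoids $P$ is $2\pi$ times a linking number. Hence $X=\nabla\varphi$ with $\varphi$ defined modulo $2\pi$. Set
\[
u=fe^{i\varphi},\qquad f=\min\big(1,\dist(\cdot,P)/\ep\big).
\]
The map $u$ is Lipschitz, since $f|X|\le n/\ep$. The set $T=\{f<1\}$ has volume at most $C\sum_i(\ep^2|S_i|+\ep^3)\le C\ep^2$, so $|\nabla f|^2$ and $\ep^{-2}(1-f^2)^2$ have bounded integrals. Expanding the square in $G$ and using $f\le1$, we get
\begin{equation}\label{split}
G(ue^{ih\phi^0},hA^0)\le h^2M+\frac12\int_{\R^3}wf^2|X|^2-h\int_\Omega f^2X\cdot J+C.
\end{equation}

\step4{The cost of the vortex.}
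Let $d_i=\dist(\cdot,S_i)$. The surface $\{d_i=r\}$ has area $2\pi r|S_i|+4\pi r^2$. On $\{d_i<\delta\}$ we have $w\le w(z_i)+C/L$ and, by \eqref{seg}, $f|X_{S_i}|\le1/\max(d_i,\ep)$. Elsewhere $|X_{S_i}|\le\delta/d_i^2$. Therefore
\begin{align*}
\frac12\int_{\R^3}wf^2|X_{S_i}|^2&\le\Big(w(z_i)+\frac CL\Big)\int_0^\delta\frac{\pi r|S_i|+2\pi r^2}{\max(r,\ep)^2}\,dr+C\int_\delta^\infty\frac{\delta^2}{r^2}\,dr\\
&\le\pi L\,w(z_i)|S_i|+C\delta.
\end{align*}
By \eqref{seg}, the cross terms in $|X|^2$ contribute at most $CI$. Summing over $i$ and using \eqref{riemann} and \eqref{inter}, we find
\begin{equation}\label{cost}
\frac12\int_{\R^3}wf^2|X|^2\le\pi L\int_\gamma w\,ds+C\log L.
\end{equation}

\step5{The magnetic gain.}
Fubini's theorem gives the exact identity $\int_\Omega X\cdot J=2\pi\oint_PV$. By H\"older's inequality and Lemma \ref{reg}, inserting the factor $f^2$ changes the left side by at most
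\[
|P|\,\|J\|_4\sup_y\Big(\int_T|x-y|^{-8/3}dx\Big)^{3/4}\le C\|J\|_4|T|^{1/12}\le\ep^{1/6}L^C.
\]
With \eqref{riemann} and $h\le C_0L$, this gives $h\int_\Omega f^2X\cdot J\ge2\pi h\oint_\gamma V-C$. Inserting this and \eqref{cost} in \eqref{split}, we obtain
\[
\inf G\le h^2M+\pi L\Big(\int_\gamma w\,ds-\lambda\oint_\gamma V\Big)+C\log L,
\]
and \eqref{better} concludes the proof.
\end{proof}

\begin{remark}\label{fixed}
The map of Step 3, with $A=0$, also yields \cite[Theorem 1.1]{Rom25}. Let $\Gamma$ be a fixed simple $C^2$ curve meeting $\partial\Omega$ transversally, and let constants depend on $\Gamma$. Close it outside $\overline\Omega$ to a simple $C^2$ loop, and use this loop in place of $P$.

Near the loop write $x=\Gamma(s)+d\,\mathbf n$, with $\mathbf n$ a unit normal to $\tau=\Gamma'(s)$. The Biot--Savart integrands of the loop and of its tangent line at $\Gamma(s)$ differ by $O(1/(d+|t-s|))$ at parameter $t$. Hence $X=\tau\times\mathbf n/d+O(|\log d|)$. By transversality, only points of the closing arc within distance $Cd$ of the endpoints occur for $x\in\Omega$, and they contribute $O(1)$ to the energy. Elsewhere $\rho^2(x)\le\rho^2(\Gamma(s))+\min(1,CL^Nd^\alpha)$, and integration in $d$ gives
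\[
\frac12\int_\Omega\rho^2|\nabla u|^2+\frac{\rho^4}{2\ep^2}(1-|u|^2)^2\le\pi|\rho^2\Gamma|L+\frac N\alpha\pi|\Gamma|\log L+C.
\]
The vorticity is $\curl(f^2X)=\nabla f^2\times X=2\ep^{-2}(\tau+O(\ep L))\mathbf 1_{\{d<\ep\}}$. It is therefore within $C(\ep^\kappa+\ep L)$ of $2\pi\Gamma$ in the dual of $C^{0,\kappa}(\Omega)$, for $0<\kappa\le1$. For small $\ep$ these bounds imply those of \cite{Rom25}, where the coefficient $\frac N\alpha$ is replaced by $\frac{N+1}\alpha+1$ and the vorticity error is $C\ep^{2\kappa/3}L^{1-2\kappa/3}$.
\end{remark}

\section{Upper bound for the first critical field}\label{s4}

It remains to show that a minimizer with a global phase cannot do appreciably better than the Meissner state. We begin with a rough bound of the usual vortex-lattice size.

\begin{lemma}\label{rough}
For $h\ge1$ we have $\inf G\le ChL$.
\end{lemma}

\begin{proof}
For $(s,t)\in\R^2$ let
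\[
W=\sum_{m\in\mathbb Z}(1-|s-m|)_+e^{imt},\qquad\omega=\frac1{|W|^2+\ep^2},\qquad U=\sqrt\omega\,W.
\]
The function $|W|$ is doubly periodic, and $|W|^2=(1-2s)^2\sin^2\frac t2+\cos^2\frac t2$ on the cell $[0,1]\times[0,2\pi]$. It has a single nondegenerate zero there, so the mean of $\omega$ is at most $CL$. Moreover $|\partial_sW|\le2$ and $|\partial_tW-isW|\le1$. The map $z\mapsto z(|z|^2+\ep^2)^{-1/2}$ commutes with rotations, and its differential has norm at most $(|z|^2+\ep^2)^{-1/2}$. Hence
\[
|\partial_sU|^2+|\partial_tU-isU|^2+\ep^{-2}(1-|U|^2)^2\le C\omega.
\]
Write $A_\ex=\sum_{k=1}^3A_k\mathbf e_k$. For $(s_0,t_0)$ in the cell, set
\[
u=u_1u_2u_3,\qquad u_k(x)=e^{-i\sqrt h\,s_0x_k}\,U\big(s_0+\sqrt h\,A_k(x),\,t_0+\sqrt h\,x_k\big).
\]
Then $|\nabla u_k-ihA_ku_k\mathbf e_k|=\sqrt h\,|\partial_sU\,\nabla A_k+(\partial_tU-isU)\mathbf e_k|$. Since $|u_k|\le1$, the product rule and $1-|u|^2\le\sum_k(1-|u_k|^2)$ give
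\[
G(u,hA_\ex)\le Ch\sum_k\int_\Omega(1+|\nabla A_k|^2)\,\omega\big(s_0+\sqrt h\,A_k,\,t_0+\sqrt h\,x_k\big)\,dx.
\]
The average of the right side over $(s_0,t_0)$ is at most $ChL$.
\end{proof}

\begin{lemma}\label{phase}
Let $1\le h\le\ep^{-1/2}$, and let $(u,A)$ minimize $G$. If $u=fe^{i\theta}$ with $f=|u|$ and $\theta\in H^1(\Omega,\R)$, then $G(u,A)\ge h^2(M-\ep^{1/50})$.
\end{lemma}

\begin{proof}
We have $f\le1$, since otherwise truncating $f$ would lower the energy. Put
\[
\chi=f^2(2-f^2)=1-(1-f^2)^2,\qquad\text{so that}\quad f^4\le\chi\le\min(1,2f^2).
\]
In this proof $\lesssim$ means inequality up to a factor $L^C$. Lemma \ref{rough} and \eqref{gauge} give
\[
\|1-f^2\|_2\lesssim\ep^{3/4},\qquad\|\nabla f\|_2\lesssim\ep^{-1/4},\qquad\|A\|_4+\|f\nabla\theta\|_2\lesssim h.
\]
As $\|1-f^2\|_4\le\|1-f^2\|_2^{1/2}$, it follows that $\|\nabla\chi\|_{4/3}\le4\|1-f^2\|_4\|\nabla f\|_2\lesssim\ep^{1/8}$.

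Completing squares, and using $f^2(2-f^2)^2\le2-f^2$, we have pointwise
\begin{align*}
\tfrac12\rho^2f^2|A-\nabla\theta|^2&\ge h\chi(A-\nabla\theta)\cdot J-\tfrac12h^2(2-f^2)\rho^{-2}|J|^2,\\
\tfrac12|\curl A-hH_0|^2&\ge hZ\cdot(\curl A-hH_0)-\tfrac12h^2|Z|^2.
\end{align*}
Integrating and using \eqref{EL}, we obtain
\begin{equation}\label{dual}
G(u,A)\ge h^2M-\frac{h^2}2\int_\Omega(1-f^2)\frac{|J|^2}{\rho^2}-h\int_\Omega(1-f^2)^2A\cdot J-h\int_\Omega\chi\nabla\theta\cdot J.
\end{equation}
By H\"older's inequality and Lemma \ref{reg}, the two middle terms are $\lesssim h^2\ep^{3/4}$ in absolute value.

For the last term, subtract a constant so that $0$ is a median of $\theta$. Let $\theta_t$ be the truncation of $\theta$ to $[-t,t]$, with $t=h\ep^{-1/10}$. Then $0$ is also a median of $\chi\theta_t\in H^1(\Omega)$, and Poincar\'e's inequality gives
\[
\int_{\{|\theta|>t\}}f^4\le\frac1t\|\chi\theta_t\|_1\le\frac Ct\|f\nabla\theta\|_1+C\|\nabla\chi\|_1\lesssim\ep^{1/10}.
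\]
Taking $\psi=\chi\theta_t$ in \eqref{EL}, we find
\begin{align*}
\Big|\int_\Omega\chi\nabla\theta\cdot J\Big|&=\Big|\int_{\{|\theta|>t\}}\chi\nabla\theta\cdot J-\int_\Omega\theta_t\nabla\chi\cdot J\Big|\\
&\le\Big(2\|f\nabla\theta\|_2\,\|f\mathbf 1_{\{|\theta|>t\}}\|_4+t\|\nabla\chi\|_{4/3}\Big)\|J\|_4\lesssim h\ep^{1/40}.
\end{align*}
The lemma now follows from \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\Gamma=\Gamma_\ep$. By \eqref{opt}, \eqref{sigma}, \eqref{circ} and \eqref{small}, we have $c|\Gamma|\le\ip\Gamma B\le C|\Gamma|^{1+\beta}$. Hence $|\rho^2\Gamma|\ge c$.

We also have $M\ge c$. Indeed, if $M_1$ denotes the value of \eqref{M} for $\rho\equiv1$, then $bM_1\le M\le M_1$. If $M_1$ were zero, then $J$, $B$ and $\RR_\ep$ would vanish for every $\ep$.

Let $K\ge1$, and suppose that for some $h$ in the stated range a minimizer has a phase in $H^1(\Omega,\R)$. Lemmas \ref{rough} and \ref{phase} give
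\[
h^2(M-\ep^{1/50})\le\min G\le ChL.
\]
Therefore $h\le CL$, and then $\min G\ge h^2M-1$. Theorem \ref{thm1} now applies and yields
\[
-1\le2\pi|\rho^2\Gamma|\Big(\frac L2-h\RR(\Gamma)\Big)+C\log L.
\]
On the other hand, \eqref{opt} and the two bounds on $h$ give
\[
h\RR(\Gamma)\ge h\RR_\ep-C\log L\ge\frac L2+(K\RR_\ep-C)\log L.
\]
Since $|\rho^2\Gamma|\ge c$ and $\RR_\ep\ge c$, the last two inequalities force $K\le C$, with $C$ independent of $K$. The theorem holds for any larger $K$.
\end{proof}

\end{document}
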